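\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\D{\mathbb D}\def\T{\mathbb T}
\def\F{\mathcal F}\def\W{\mathcal W}\def\U{\mathcal U}
\def\p{\partial}\def\z{\zeta}\def\g{\gamma}\def\e{\varepsilon}\def\s{\sigma}
\def\oli{\overline}\def\Til{\widetilde}\def\smi{\smallsetminus}
\def\supp{\operatorname{supp}}

\title{Strip problem for smooth families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strip problem asks whether a continuous function is holomorphic if it extends holomorphically from each curve of a one-parameter family of Jordan curves whose first and last members bound disjoint closed domains. Positive answers are known for circles, for translates of certain curves and for real analytic data.

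We show that for smooth families the answer is negative. In fact every smooth family is a $C^\infty$ limit of families from which a nonzero polynomial $p(z)\bar z$ extends. We also show that the answer is positive, for all continuous functions, when the family is generic in the sense of Baire.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_t$, $0\le t\le1$, be a family of Jordan curves in $\C$, bounding domains $D_t$, and let $f$ be a continuous function on their union whose restriction to each $C_t$ extends holomorphically to $D_t$. Whether $f$ must then be holomorphic is known as the \emph{strip problem}. It goes back to Globevnik \cite{G1} and has received much attention since (cf.\ \cite{E,AG,T1,T2,G2,A1,A2,L}). Concentric circles and $f=|z|^2$ show that the curves have to move away, and the natural requirement is
\begin{equation}\label{ENDS}
\oli D_0\cap\oli D_1=\varnothing .
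\end{equation}
For continuous $f$, Tumanov gave a positive answer for the translates of a circle \cite{T1}, and then for families of circles satisfying \eqref{ENDS} and mild regularity conditions \cite{T2}. Globevnik \cite{G2} did so for the translates of a real analytic curve with a symmetry; see Lawrence \cite{L} for functions in $L^p$. For curves of arbitrary shape there is the theorem of Agranovsky \cite{A1}, in which both $f$ and the family are real analytic; its method is developed further in \cite{A2}. These results suggest that \eqref{ENDS}, perhaps with a general position assumption, should always be enough. To our knowledge this has remained undecided for smooth families, even for real analytic $f$.

Here we settle the question for families of class $C^\infty$. We prove (cf.\ Theorem \ref{MAIN}) that
\begin{itemize}
\item[i)] every smooth family is a $C^\infty$ limit of smooth families of real analytic curves, for each of which some nonzero function $f=p(z)\bar z$, with $p$ a holomorphic polynomial, extends holomorphically from all the curves;
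\item[ii)] for a generic smooth family satisfying \eqref{ENDS}, every continuous function that extends holomorphically from all the curves is holomorphic in $\bigcup_tD_t$.
\end{itemize}
By i), no condition that is open in the $C^\infty$ topology can guarantee a positive answer, and Tumanov's theorem is destroyed by arbitrarily small perturbations of the circles. By ii), the counterexamples are nevertheless exceptional.

The graphs of the extensions $F_t$ of $f$ are complex curves in $\C^2$ with boundary in the graph of $f$. Unless they coalesce, they sweep out a (possibly singular) Levi flat hypersurface. Our approach has a point of resemblance to the regularity proof of Dolbeault, Tomassini and Zaitsev for Levi flat graphs \cite[\S3.3]{DTZ}. They regard the leaves as holomorphic graphs over varying domains and differentiate with respect to the parameter, which yields on each leaf a harmonic function governed by its boundary values. We use a similar derivative twice. For i), the harmonic function can be prescribed at will, and this allows us to attach leaves to the graph of $p(z)\bar z$, a surface whose complex points are all elliptic. For ii), we force $\p F_t/\p t$ to vanish to infinite order at one point of the leaf.

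Two ideas are borrowed. The domains we construct are quadrature domains \cite{AS}. Their density is due to Gustafsson \cite{Gu} and Bell \cite{B}, and deforming a domain by varying its quadrature data is familiar from Hele-Shaw flows and the inverse potential problem \cite{R,C}. What matters here is that a whole family can be approximated with \emph{one fixed} finite set of nodes. The idea of replacing $\bar z$ by its meromorphic extension to $D_t$, and of exploiting the motion of the pole, is Tumanov's \cite{T1,T2}.

The counterexamples do not depend real analytically on $t$, so they do not conflict with \cite{A1}. The case of a general real analytic family and a merely continuous function is not decided by our results.

\section{Preliminaries}
We fix the notation and record the tools that the proofs rely on.

\subsection{Remarks about families of leaves}
Let $I=[0,1]$, let $\D$ be the unit disc and $\T=\{e^{i\theta}\}$ its boundary. A \emph{family} is a $C^\infty$ map $\g\colon I\times\T\to\C$ such that each $\g_t=\g(t,\cdot)$ is a positively oriented embedding. We write $C_t=\g_t(\T)$ and denote by $D_t$ the domain bounded by $C_t$. The families form an open subset $\F$ of the Fr\'echet space $C^\infty(I\times\T,\C)$. Those satisfying \eqref{ENDS} form an open subset $\F_0\subset\F$, which is therefore a Baire space.

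A continuous function $f$ on $\bigcup_tC_t$ is \emph{admissible} for $\g$ if each $f|_{C_t}$ extends to a function $F_t$, continuous on $\oli D_t$ and holomorphic in $D_t$. The graph of $F_t$ is the \emph{leaf} over $D_t$. If $\g\in\F_0$, each point of $D_t$ lies outside $\oli D_0$ or outside $\oli D_1$, hence on some curve $C_s$. Thus $f$ is defined on $\bigcup_t\oli D_t$. We say that $\g\in\F_0$ \emph{tests holomorphy} if every admissible function is holomorphic in $\bigcup_tD_t$.

The Jacobian of $\g$ is $\mathcal J_\g={\sf Im}\,(\oli{\p_t\g}\,\p_\theta\g)$, and $dA$ denotes the area measure.

\begin{lemma}\label{AREA}
Let $\g\in\F$.
\begin{itemize}
\item[a)] For every continuous function $u$ on $\C$,
$$
\int_0^1\!\!\int_0^{2\pi}u(\g)\,\mathcal J_\g\,d\theta\,dt=\int_{D_1}u\,dA-\int_{D_0}u\,dA .
$$
\item[b)] Let $S(t,z)$ be smooth near $\{(t,z):z\in C_t\}$, holomorphic in $z$, and equal to $\bar z$ for $z\in C_t$. Then $2i\mathcal J_\g=(\p_tS)(t,\g)\,\p_\theta\g$.
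\end{itemize}
\end{lemma}
\begin{proof}
For smooth $u$, write $u\,dx\wedge dy=d\alpha$ and apply Stokes' formula on $I\times\T$, $D_0$ and $D_1$. This gives a), and the general case follows by approximation. Differentiating $S(t,\g)=\bar\g$ we get $\p_tS+\p_zS\,\p_t\g=\oli{\p_t\g}$ and $\p_zS\,\p_\theta\g=\oli{\p_\theta\g}$. Eliminating $\p_zS$ gives b).
\end{proof}

\subsection{Known results}\label{KNOWN}
Besides the classical theorems of Runge and Rad\'o we need the following two facts.
\begin{enumerate}
\item \emph{Riemann maps with a parameter} (cf.\ \cite{BG}). Let $\g\in\F$ and let $o_t\in D_t$ depend smoothly on $t$. The conformal maps $\phi_t\colon\D\to D_t$ with $\phi_t(0)=o_t$, $\phi_t'(0)>0$ extend to diffeomorphisms $\oli\D\to\oli D_t$, and $\phi_t(\z)$ is of class $C^\infty$ on $I\times\oli\D$.
\item \emph{Implicit functions.} Let $B$ be a ball about $0$ in a real Banach space. Let $N,N_n$ be smooth maps from $I\times B$ to a Banach space, with bounded derivatives of each order, such that $N_n\to N$ uniformly with all derivatives. Suppose that $N(t,0)=0$ and that $\p_xN(t,0)$ is invertible for all $t$. Then for large $n$ there are smooth maps $x_n\colon I\to B$ with $N_n(t,x_n(t))=0$, and $x_n\to0$ with all derivatives.
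\end{enumerate}
The second fact is the contraction principle for the map
$$x\mapsto x-\p_xN(t,0)^{-1}N_n(t,x)$$
on a small ball, followed by differentiation of the equation.

By (1) and the maximum principle, if $f$ is admissible then $F_t(\phi_t(\z))$ is continuous on $I\times\oli\D$. Hence $F_t(z)$ is continuous on
$$
\Sigma=\{(t,z):t\in I,\ z\in\oli D_t\}.
$$

\section{The case of smooth families}
The precise form of the result is as follows.

\begin{theorem}\label{MAIN}
{\rm i)} Every neighbourhood of every $\g\in\F$ contains a family of real analytic curves for which a function $f(z)=p(z)\bar z$ is admissible, where $p\not\equiv0$ is a holomorphic polynomial. In particular, the families that do not test holomorphy are dense in $\F_0$.

{\rm ii)} The families that test holomorphy contain a dense $G_\delta$ subset of $\F_0$.
\end{theorem}

We first perturb $\g$ so that $\bar z$ extends meromorphically from each curve, with poles of our choice. Poles that do not move will give i), and one additional moving pole will give ii).

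\subsection{Variation of a leaf}
For $\s>1$ let $\W$ be the Banach algebra of Laurent series $u=\sum u_m\z^m$ with $\|u\|=\sum|u_m|\s^{|m|}<\infty$. It contains all functions holomorphic near the annulus $A=\{\s^{-1}\le|\z|\le\s\}$. Let $\W_+$ and $\W_-$ be the subspaces of series with $m\ge0$ and $m<0$, respectively, and let $P\colon\W\to\W_-$ be the projection. We put $u^*(\z)=\oli{u(1/\bar\z)}$, so that $u^*=\bar u$ on $\T$, and
$$
X=\{\psi\in\W_+:\psi(0)=0,\ \psi'(0)\in\R\}.
$$

\begin{lemma}\label{LIN}
Let $\phi$ be holomorphic and injective near $\{|\z|\le\s\}$, with $\phi'(0)>0$. Then
$$
(\psi,\kappa)\mapsto P\big(\phi'\psi^*-(\phi^*)'\psi\big)-i\kappa\z^{-1}
$$
is an isomorphism of real Banach spaces from $X\times\R$ onto $\W_-$.
\end{lemma}
\begin{proof}
Write $\psi=\z\phi'\eta$. Since $\phi'$ is invertible in $\W_+$, the map $\psi\mapsto\eta$ is an isomorphism of $X$ onto $\{\eta\in\W_+:\eta(0)\in\R\}$. From $(\phi^*)'=-\z^{-2}(\phi')^*$ we obtain
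$$
\phi'\psi^*-(\phi^*)'\psi=\z^{-1}u,\qquad u=\phi'(\phi')^*(\eta+\eta^*).
$$
On $\T$ we have $u=2|\phi'|^2\,{\sf Re}\,\eta$. The harmonic function ${\sf Re}\,\eta$ is determined by its boundary values, and these are arbitrary. More precisely, $\eta\mapsto\eta+\eta^*$ is an isomorphism onto $\W_\R=\{v\in\W:v=v^*\}$, and multiplication by $\phi'(\phi')^*$ is an automorphism of $\W_\R$. Finally,
$$
(u,\kappa)\mapsto P(\z^{-1}u)-i\kappa\z^{-1}=(u_0-i\kappa)\z^{-1}+\sum_{m<0}u_m\z^{m-1}
$$
is an isomorphism of $\W_\R\times\R$ onto $\W_-$.
\end{proof}

Geometrically, $|\phi'|\,{\sf Re}\,\eta$ is the normal velocity of the curve $\phi(\T)$ under the variation $\psi$.

\subsection{Prescribing the poles}

\begin{propos}\label{POLES}
Let $\g\in\F$, $q\in\C$ and $b(t)=q+t$. Let $\beta$ be a smooth real function on $I$, possibly zero, such that $b(t)\in D_t$ for $t\in\supp\beta$. Then every neighbourhood of $\g$ contains a family $\Til\g$ of real analytic curves with the following property. There are a finite set $Z\subset\Q+i\Q$, smooth functions $c_w\colon I\to\C$ for $w\in Z$, a number $\e>0$, and a function $H(t,z)$, smooth near $\Til\Sigma$ and holomorphic in $z$, such that
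\begin{itemize}
\item[a)] $w\in\Til D_t$ for $t\in\supp c_w$, and $b(t)\in\Til D_t$ for $t\in\supp\beta$;
\item[b)] the function
\begin{equation}\label{SCHWARZ}
S(t,z)=H(t,z)+\sum_{w\in Z}\frac{c_w(t)}{z-w}+\frac{\e\beta(t)}{z-b(t)}
\end{equation}
equals $\bar z$ for $z\in\Til C_t$.
\end{itemize}
\end{propos}
\begin{proof}
Choose $o_t\in D_t$ depending smoothly on $t$, for instance on the inner normal at $\g_t(1)$. By \S\ref{KNOWN}(1), $\g_t=\phi_t\circ h_t$, where $h_t$ is a smooth family of diffeomorphisms of $\T$. Replacing $\phi_t(\z)$ by $\phi_t(r\z)$, with $r<1$ close to $1$, changes $\g$ as little as we wish. We may therefore assume that, for some $\s>1$, all the $\phi_t$ are holomorphic and injective on $\{|\z|<\s^5\}$. Taking $\s$ closer to $1$, we may also assume that
$$
b(t)\in G_t:=\phi_t(\{|\z|<\s^{-2}\})\quad\text{for }t\in\supp\beta .
$$

The function $S_t^0=\phi_t^*\circ\phi_t^{-1}$ is holomorphic on $\phi_t(\{\s^{-5}<|\z|<\s^5\})$ and equals $\bar z$ on $C_t$. Let $\chi$ be a smooth function on $\C$, equal to $0$ for $|\z|\le\s^{-4}$ and to $1$ for $|\z|\ge\s^{-3}$. Put $\chi_t=\chi\circ\phi_t^{-1}$ and
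$$
\mu_t=\frac1\pi\,S^0_t\,\frac{\p\chi_t}{\p\bar z},\qquad R_t(z)=\int\frac{\mu_t(w)}{z-w}\,dA(w).
$$
The density $\mu_t(w)$ is smooth in $(t,w)$ and supported in $\phi_t(\{|\z|\le\s^{-3}\})\subset G_t$. Since $\p R_t/\p\bar z=\pi\mu_t$, the function $H_t^0=\chi_tS_t^0-R_t$ is holomorphic on $\phi_t(\{|\z|<\s^5\})$. Thus
\begin{equation}\label{SPLIT}
\phi_t^*-R_t\circ\phi_t=H^0_t\circ\phi_t\in\W_+ .
\end{equation}
Moreover, by Stokes' formula,
$$
\int\mu_t\,dA=\frac1{2\pi i}\int_{C_t}\bar z\,dz=\frac{{\rm area}(D_t)}\pi>0 .
$$

We now replace $R_t$ by Riemann sums over the lattice $\Lambda_n=n^{-1}(\Z+i\Z)$. The functions $M_n(t)=n^{-2}\sum_{w\in\Lambda_n}\mu_t(w)$ converge to ${\rm area}(D_t)/\pi$ in $C^\infty(I)$. Hence $\lambda_n=|M_n|/M_n$ is defined for large $n$ and tends to $1$ in $C^\infty(I)$. Set
$$
R^n_t(z)=\frac{\lambda_n(t)}{n^2}\sum_{w\in\Lambda_n}\frac{\mu_t(w)}{z-w}+\frac{\beta(t)}{n\,(z-b(t))}.
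$$
Only finitely many $w\in\Lambda_n$ contribute as $t$ ranges over $I$. The poles of $R_t^n$ lie in $G_t$, and the sum of its residues is real.

For $(\psi,\kappa)$ in a small ball of $X\times\R$ define
$$
N_n(t,\psi,\kappa)=P\Big[\phi_t'\cdot\big((\phi_t+\psi)^*-R^n_t\circ(\phi_t+\psi)\big)\Big]-i\kappa\z^{-1}\in\W_- ,
$$
and define $N$ in the same way with $R_t$ in place of $R_t^n$. For $w\in\oli G_t$ the function $\phi_t-w$ has no zeros near $A$, so it is invertible in $\W$. By compactness, the inverses $(\phi_t+\psi-w)^{-1}$ exist and are uniformly bounded in $\W$ for $t\in I$, $w\in\oli G_t$ and $\psi$ in a small ball. Hence $\mu_t(w)(\phi_t+\psi-w)^{-1}$ is a smooth $\W$-valued function of $(t,\psi,w)$, with bounded derivatives and bounded support in $w$. The same holds for $\beta(t)(\phi_t+\psi-b(t))^{-1}$ as a function of $(t,\psi)$. It follows that $N_n\to N$ uniformly with all derivatives.

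By \eqref{SPLIT} we have $N(t,0,0)=0$. Differentiating \eqref{SPLIT} in $\z$ we see that $\phi_t'\cdot(R_t'\circ\phi_t)-(\phi_t^*)'\in\W_+$. Therefore the differential of $N(t,\cdot,\cdot)$ at $(0,0)$ is the isomorphism of Lemma \ref{LIN} for $\phi=\phi_t$. By \S\ref{KNOWN}(2), for large $n$ the equation $N_n=0$ has a solution $(\psi_n(t),\kappa_n(t))$, smooth in $t$ and tending to $0$ with all derivatives.

Put $\Til\phi_t=\phi_t+\psi_n(t)$ and $\Til\g_t=\Til\phi_t\circ h_t$. For large $n$, the maps $\Til\phi_t$ are injective on $\{|\z|<\s^{1/2}\}$, the family $\Til\g$ is as close to $\g$ as we wish, and $\oli G_t\subset\Til D_t$. In particular the curves $\Til C_t$ are real analytic. The equation $N_n=0$ says that
$$
\phi_t'\cdot\big(\Til\phi_t^{\,*}-R_t^n\circ\Til\phi_t\big)\in i\kappa_n(t)\z^{-1}+\W_+ .
$$
Multiplying by $\Til\phi_t'/\phi_t'$ and integrating over $\T$ we get
$$
\frac1{2\pi i}\int_{\Til C_t}\big(\bar z-R_t^n(z)\big)\,dz=i\kappa_n(t)\,\frac{\Til\phi_t'(0)}{\phi_t'(0)} .
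$$
The left hand side is ${\rm area}(\Til D_t)/\pi$ minus the sum of the residues of $R^n_t$, so it is real. The quotient on the right is real and nonzero. Hence $\kappa_n=0$, and $\Til\phi_t^{\,*}-R_t^n\circ\Til\phi_t\in\W_+$. The proposition follows with
$$
H(t,\cdot)=\big(\Til\phi_t^{\,*}-R_t^n\circ\Til\phi_t\big)\circ\Til\phi_t^{-1},\qquad c_w(t)=n^{-2}\lambda_n(t)\mu_t(w),\qquad\e=1/n,
$$
where $Z$ is the set of $w\in\Lambda_n$ with $c_w\not\equiv0$.
\end{proof}

\subsection{Effect of a moving pole}
Fix an open interval $J$ with $\oli J\subset(0,1)$ and a point $q\in\C$ with ${\sf Im}\,q\notin\Q$, and put $b(t)=q+t$. The horizontal segment $L=b(\oli J)$ does not meet $\Q+i\Q$. Consider the open set
$$
\U_{J,q}=\big\{\g\in\F_0:\ b(t)\in D_t\text{ for }t\in\oli J,\quad L\cap(\oli D_0\cup\oli D_1)=\varnothing\big\}.
$$
If $f$ is admissible for $\g\in\U_{J,q}$, we set
$$
a_m(t)=F_t^{(m)}(b(t)),\qquad t\in J,\ m\ge0,
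$$
the derivatives being taken in $z$. These functions are continuous. The distribution $a_m'-a_{m+1}$ plays the role of the $m$-th $z$-derivative of $\p F_t/\p t$ at $b(t)$. For $\omega\in C_c^\infty(J)$ we measure it by
$$
E_{m,\omega}(\g)=\sup\Big\{\Big|\int_J(a_m\omega'+a_{m+1}\omega)\,dt\Big|:\ f\text{ admissible for }\g,\ |f|\le1\Big\}.
$$

\begin{lemma}\label{MOVE}
Let $\omega,\beta\in C_c^\infty(J)$, with $\beta$ real and $\beta\ne0$ on $\supp\omega$. Suppose that $\g\in\U_{J,q}$ has the property stated for $\Til\g$ in Proposition \ref{POLES}. If $\g^\nu\to\g$ in $\F$, then $E_{m,\omega}(\g^\nu)\to0$ for every $m\ge0$.
\end{lemma}
\begin{proof}
Let $f_\nu$ be admissible for $\g^\nu$, with $|f_\nu|\le1$. Denote its extensions by $F_{\nu,t}$ and their derivatives at $b(t)$ by $a_j^\nu(t)$. By the Cauchy estimates, for each $j$ the sequence $a_j^\nu$ is bounded in $L^\infty(J)$. Passing to a subsequence we may assume that $a_j^\nu\to a_j$ weakly$^*$ for all $j$. It is enough to prove that all the distributions
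$$
u_j=a_j'-a_{j+1}
$$
vanish on $J_\beta=\{t\in J:\beta(t)\ne0\}$.

Fix $m\ge0$, and let $S$ be as in \eqref{SCHWARZ}. For $t\in J$, the principal part of $S^{m+1}/(m+1)$ at $b(t)$ has the form
$$
\sum_{j=0}^m\frac{j!\,e_j(t)}{(z-b(t))^{j+1}},\qquad e_j\in C_c^\infty(J),\quad e_m=\frac{(\e\beta)^{m+1}}{(m+1)!}.
$$
Its derivative in $t$ is the principal part of $S^m\p_tS$. Since $b'=1$, for every function $K$ holomorphic near $b(t)$ we get
\begin{equation}\label{RES}
\operatorname{Res}_{b(t)}\big(K\,S^m\p_tS\big)=\sum_{j=0}^m\big(e_j'(t)K^{(j)}(b(t))+e_j(t)K^{(j+1)}(b(t))\big).
\end{equation}
For $\xi\in C^\infty(\oli J)$ put
$$
A_j=\sum_{k=0}^j\binom jk a_{j-k}\,\xi^{(k)},\qquad\mathcal L(\xi)=\sum_{j=0}^m\int_J(e_j'A_j+e_jA_{j+1})\,dt ,
$$
and define $\mathcal L_\nu$ likewise with $a_j^\nu$ in place of $a_j$. Then $\mathcal L_\nu(\xi)\to\mathcal L(\xi)$. If $g$ is a holomorphic polynomial, Leibniz' rule shows that $\mathcal L_\nu(g\circ b)$ is the integral over $J$ of \eqref{RES} with $K=F_{\nu,t}\,g$.

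We claim that there is a constant $C$ such that, for all such $g$,
\begin{equation}\label{CARRIER}
|\mathcal L(g\circ b)|\le C\Big(\max_{\oli D_0\cup\oli D_1}|g|+\sum_{w\in Z}\sum_{j=0}^m|g^{(j)}(w)|\Big).
\end{equation}
Indeed, extend $f_\nu$ continuously to $\C$ and apply Lemma \ref{AREA} a) to $\g^\nu$ and $u=f_\nu\,g\,\bar z^m$. By part b) of the same lemma, the difference
$$
2i\,(\oli{\g^\nu})^m\mathcal J_{\g^\nu}-(S^m\p_tS)(t,\g^\nu)\,\p_\theta\g^\nu
$$
is zero when $\g^\nu$ is replaced by $\g$. So it tends to $0$ uniformly on $I\times\T$, and
\begin{equation}\label{BALANCE}
\frac1{2i}\int_0^1\!\!\int_{C_t^\nu}F_{\nu,t}\,g\,S^m\p_tS\,dz\,dt
=\Big(\int_{D_1^\nu}-\int_{D_0^\nu}\Big)f_\nu\,g\,\bar z^m\,dA+o(1).
\end{equation}
For large $\nu$ and all $t$, the function $S^m\p_tS$ is meromorphic near $\oli{D_t^\nu}$ and its poles stay uniformly away from $C^\nu_t$. We may thus evaluate the inner integral by residues. The pole $b(t)$ contributes $\pi\mathcal L_\nu(g\circ b)$ to the left hand side. A point $w\in Z$ is a pole only for $t\in\supp c_w$, and its order is at most $m+1$. As $w\notin L$, the coefficients of the principal part are bounded in $t$. By the Cauchy estimates for $F_{\nu,t}$, the contribution of $w$ is at most a constant times $\sum_{j\le m}|g^{(j)}(w)|$, the constant being independent of $g$ and $\nu$. Letting $\nu\to\infty$ in \eqref{BALANCE} we obtain \eqref{CARRIER}.

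The compact set $Y=\oli D_0\cup\oli D_1\cup Z\cup L$ is a disjoint union of two closed Jordan domains, finitely many points and a segment, so $\C\smi Y$ is connected. Given a polynomial $\xi$, consider the function equal to $\xi(z-q)$ near $L$ and to $0$ near $Y\smi L$. By Runge's theorem it is a uniform limit of polynomials $g$ on a neighbourhood of $Y$. Hence \eqref{CARRIER} gives $\mathcal L(\xi)=0$. Since polynomials are dense in $C^{m+1}(\oli J)$, we conclude that $\mathcal L=0$.

On the other hand, $A_j'-A_{j+1}=\sum_k\binom jk u_{j-k}\,\xi^{(k)}$ in the sense of distributions, so that
$$
0=\mathcal L(\xi)=-\sum_{j=0}^m\sum_{k=0}^j\binom jk\big\langle u_{j-k},\,e_j\,\xi^{(k)}\big\rangle .
$$
We argue by induction on $m\ge0$. If $u_j=0$ on $J_\beta$ for all $j<m$, the last identity reduces to $\langle u_m,e_m\xi\rangle=0$ for $\xi\in C_c^\infty(J_\beta)$. Since $e_m$ has no zeros in $J_\beta$, we get $u_m=0$ there.
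\end{proof}

\subsection{Propagation}
Let $f$ be admissible for $\g$. We call $s\in I$ \emph{stationary} if there is a disc $B$ such that, for all $t\in I$ near $s$, we have $\oli B\subset D_t$ and $F_t=F_s$ on $B$. The stationary parameters form an open subset of $I$. If $s$ is stationary and $z\in D_s$, then $F_t(z)=F_s(z)$ for $t$ near $s$. This follows from the identity theorem on a domain $V\Subset D_s$ containing $z$ and $B$.

\begin{lemma}\label{PROP}
Let $f$ be admissible for $\g\in\F_0$. Suppose that every $s$ with $D_s\not\subset\oli D_0\cup\oli D_1$ is stationary. Then $f$ is holomorphic in $\bigcup_tD_t$.
\end{lemma}
\begin{proof}
The sets $I_j=\{t:D_t\subset\oli D_j\}$, $j=0,1$, are closed and disjoint, and $j\in I_j$. Since $D_t$ is connected, every $t\notin I_0\cup I_1$ is stationary. Put $t_0=\max I_0$ and $t_1=\min(I_1\cap[t_0,1])$. Let $T$ be the connected component of the set of stationary parameters that contains $(t_0,t_1)$, and let $U=\bigcup_{t\in T}D_t$. The open set $U$ is connected, and it is contained neither in $\oli D_0$ nor in $\oli D_1$. Taking $s_0,s_1\in(t_0,t_1)$ close to $t_0,t_1$, we also have $\oli D_{s_0}\cap\oli D_{s_1}=\varnothing$.

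Let $t\in T$ and $z\in D_t$. Then $z\notin\oli D_{s_j}$ for some $j$. Moving from $t$ towards $s_j$, let $\tau$ be the first parameter with $z\notin D_\tau$, so that $z\in C_\tau$. The function $t'\mapsto F_{t'}(z)$ is locally constant before $\tau$ and continuous up to $\tau$. Hence $F_t(z)=F_\tau(z)=f(z)$. Thus $f=F_t$ on $D_t$ for all $t\in T$, and $f$ is holomorphic in $U$.

It remains to show that $T=I$. Otherwise there is a point $s\in\oli T$ that is not stationary, and then $s\in I_0\cup I_1$. The set $U$ meets $D_s$ and is not contained in it, so it contains a disc $B'$ centred at a point of $C_s$. For $t$ near $s$, consider the function equal to $F_t-f$ on $B'\cap D_t$ and to $0$ on $B'\smi D_t$. It is continuous, and holomorphic off its zero set, hence holomorphic by Rad\'o's theorem. It vanishes on the nonempty open set $B'\smi\oli D_t$, so it vanishes identically. Therefore $F_t=f$ on a fixed disc $B\Subset B'\cap D_s$ for all $t$ near $s$. So $s$ is stationary, a contradiction.
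\end{proof}

\noindent{\bf Proof of Theorem \ref{MAIN}.}
For i), apply Proposition \ref{POLES} with $\beta=0$ and put
$$
p(z)=\prod_{w\in Z}(z-w),\qquad f(z)=p(z)\bar z .
$$
By \eqref{SCHWARZ}, the function $F_t=p\,S(t,\cdot)$ is holomorphic near the closure of $\Til D_t$, and it equals $f$ on $\Til C_t$. So $f$ is admissible for $\Til\g$. Since $\p f/\p\bar z=p$, the function $f$ is not holomorphic on any nonempty open set.

For ii), let $J$ range over the open intervals with rational endpoints and closure in $(0,1)$. Let $q$ range over a countable dense subset of $\{{\sf Im}\,q\notin\Q\}$, and $\omega$ over a countable subset of $C_c^\infty(J)$ that is dense for the $C^1$ norm. For integers $m\ge0$, $k\ge1$ consider the set
$$
\mathcal A=\{\g\in\U_{J,q}:E_{m,\omega}(\g)\ge1/k\}.
$$
We then argue as follows.
\begin{itemize}
\item Choose a real $\beta\in C_c^\infty(J)$ equal to $1$ on $\supp\omega$. The families provided by Proposition \ref{POLES} are dense in $\U_{J,q}$. By Lemma \ref{MOVE}, none of those in $\U_{J,q}$ lies in $\oli{\mathcal A}$. Hence $\oli{\mathcal A}$ has empty interior. By Baire's theorem, the complement $\mathcal G$ in $\F_0$ of the countably many sets $\oli{\mathcal A}$ is a dense $G_\delta$.

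\item Let $\g\in\mathcal G$, let $f$ be admissible, and let $s$ be such that $D_s\not\subset\oli D_0\cup\oli D_1$. Then $0<s<1$, and we can choose $J\ni s$ and $q$ with $\g\in\U_{J,q}$. All the numbers $E_{m,\omega}(\g)$ vanish. Hence the continuous functions $a_m$ satisfy $a_m'=a_{m+1}$ on $J$, first as distributions and then in the classical sense.

\item For $t$ near $s$ and $z$ near $b(s)$ we have
$$
F_t(z)=\sum_{m\ge0}\frac{a_m(t)}{m!}\,(z-b(t))^m .
$$
By the Cauchy estimates this series may be differentiated term by term in $t$. The differentiated series telescopes to $0$, so $s$ is stationary.

\item By Lemma \ref{PROP}, $f$ is holomorphic in $\bigcup_tD_t$. Thus every $\g\in\mathcal G$ tests holomorphy.\qed
\end{itemize}

Applying part i) to $\g_t(\z)=3t+\z$ we obtain:

\begin{corol}
Arbitrarily close in $C^\infty$ to the unit circles centred on $[0,3]$ there is a smooth family of strictly convex real analytic curves, satisfying \eqref{ENDS}, from all of which a nowhere holomorphic polynomial in $z,\bar z$ extends holomorphically.
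\end{corol}

\begin{rem}
The complex points of the graph $\{z_2=p(z)\bar z\}\subset\C^2$ lie over $Z$. Near $w\in Z$, the coordinates $z'=z-w$ and $z_2'=(z_2-\bar wp(z))(z-w)/p(z)$ turn the graph into $\{z_2'=|z'|^2\}$. So these points are flat and elliptic in the sense of \cite{DTZ}. The leaves sweep out an immersed Levi flat hypersurface away from the zeros of $\p_tF_t=p\,\p_tS$. By Lemma \ref{AREA} b), this derivative vanishes identically on a leaf only if the normal velocity of $\Til C_t$ does. Under \eqref{ENDS}, each weight $c_w$ vanishes near $t=0$ or near $t=1$, which is why real analyticity in $t$ is lost.
\end{rem}

\begin{rem}
The proof of i) does not use that the parameter ranges over an interval. It applies without change to closed families, and to families parametrized by a compact manifold of any dimension.
\end{rem}

\end{document}
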